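\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\divg}{\operatorname{div}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{A short proof of global regularity for the compressible
Navier--Stokes--Korteweg system with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Meng and Zhang on global strong
solutions of the compressible Navier--Stokes--Korteweg system on $\T^N$ with
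large initial data away from vacuum. One argument covers $\gamma\in[1,\infty)$
for $N=2$ and $\gamma\in[1,3]$ for $N=3$, which contains their range. Let
$v=u+\nabla\log\varrho$ be the effective velocity and $h$ the enthalpy.
Completing two squares shows that the Bernoulli function
$B=\frac12|v|^2+h(\varrho)$ satisfies
\[
B_t+(v-2\nabla\log\varrho)\cdot\nabla B-\Delta B
\le P'(\varrho)\big(|v|^2+P'(\varrho)\big),
\]
and the entropy dissipation makes $\norm{P'(\varrho)}_{L^\infty}$ integrable in
time. The maximum principle, Duhamel's formula for $\log\varrho$ and a linear
Gr\"onwall inequality then bound $v$, $\varrho$ and $\varrho^{-1}$ together.
The proof uses no De Giorgi or Moser iteration and no moment of $v$ beyond the
kinetic energy.
\end{abstract}

\section{Introduction}

Korteweg \cite{Kor} described capillary forces by a stress that depends on the
gradient of the density, and Dunn and Serrin \cite{DS} placed this idea within
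continuum thermodynamics. For a barotropic fluid with density $\varrho$,
velocity $u$ and pressure $P(\varrho)=\varrho^\gamma$, the outcome is the
Navier--Stokes--Korteweg system
\begin{equation}\label{NSK}
\begin{cases}
\varrho_t+\divg(\varrho u)=0,\\
(\varrho u)_t+\divg(\varrho u\otimes u)+\nabla P(\varrho)
=\divg\big(2\mu(\varrho)\mathbb{D}u\big)
+\nabla\big(\lambda(\varrho)\divg u\big)+\divg\mathbb{K}.
\end{cases}
\end{equation}
Here $\mathbb{D}u$ is the symmetric part of $\nabla u$, and
\[
\mathbb{K}=\Big(\varrho\divg(\kappa(\varrho)\nabla\varrho)
+\frac{\kappa(\varrho)-\varrho\kappa'(\varrho)}{2}|\nabla\varrho|^2\Big)\mathbb{I}
-\kappa(\varrho)\nabla\varrho\otimes\nabla\varrho .
\]
We are concerned with the quantum Navier--Stokes case with matched
coefficients: $\mu=\nu_0\varrho$, $\lambda=0$ and $\kappa=\nu_0^2/\varrho$,
where $\nu_0>0$. Passing to $(\varrho,u/\nu_0)(x,t/\nu_0)$ makes $\nu_0$ equal
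to one and multiplies the pressure by $\nu_0^{-2}$. We therefore work with
\begin{equation}\label{coef}
\mu(\varrho)=\varrho,\qquad \lambda(\varrho)=0,\qquad
\kappa(\varrho)=\frac1\varrho,\qquad P(\varrho)=A\varrho^\gamma
\quad(A>0,\ \gamma\ge1).
\end{equation}

For Korteweg fluids, local strong solutions and global solutions near an
equilibrium were constructed by Hattori and Li \cite{HL1,HL2} and by Danchin
and Desjardins \cite{DD}. Global weak solutions with large data were obtained
by Bresch, Desjardins and Lin \cite{BDL} and, for quantum fluids, in
\cite{J10,VY,AS,LV}. With matched coefficients, J\"ungel \cite{J11} obtained
large smooth solutions in one dimension. Haspot \cite{Has} studied the
isothermal Cauchy problem in higher dimensions, and Yu and Wu \cite{YW} the
two-dimensional one. A difficulty in the lower density bound of \cite{Has} is
discussed in \cite[Remark~1.1]{HMZ}.

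Huang, Meng and Zhang \cite{HMZ} proved that strong solutions on the torus are
global for all data away from vacuum, when $N=2$, $\gamma\ge1$ or $N=3$,
$1\le\gamma<7/3$. The three-dimensional range has since been enlarged to
$\gamma<8/3$ in the whole space by Huang, Gu and Lei \cite{HGL}, to
$\gamma<11/4$ on the torus by Huang and Meng \cite{HM}, and to $\gamma<3$ in a
class of bounded domains by Li, L\"u and Zhou \cite{LLZ}. Huang and Zhou
\cite{HZ} reached $\gamma\le3$ for the system coupled to a Poisson equation.
Far-field vacuum is treated by Gu, Huang and Lei \cite{GHL} and, with the
Poisson coupling, in \cite{HZ2}. The purpose of this paper is to give a
simpler proof of the theorem of \cite{HMZ}.

We pose the problem on $\T^N=\mathbb{R}^N/\mathbb{Z}^N$, $N\in\{2,3\}$, with
\begin{equation}\label{data}
(\varrho,u)|_{t=0}=(\varrho_0,u_0).
\end{equation}
Following J\"ungel \cite{J10,J11}, we introduce the effective velocity and
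momentum
\[
v=u+\nabla\log\varrho,\qquad m=\varrho v=\varrho u+\nabla\varrho .
\]
As we check in Lemma~\ref{local}, \eqref{NSK}--\eqref{coef} then becomes the
Euler system with artificial viscosity,
\begin{equation}\label{heat}
\begin{cases}
\varrho_t-\Delta\varrho=-\divg m,\\
m_t-\Delta m=-\divg\Big(\dfrac{m\otimes m}{\varrho}+P(\varrho)\mathbb{I}\Big).
\end{cases}
\end{equation}

Spatial integrals and the spaces $L^p$, $W^{k,p}$, $H^s$ refer to $\T^N$, and
$Q_T=\T^N\times[0,T]$. Matrices carry the Frobenius norm. We abbreviate
$C([0,T];X)$ to $C_TX$ and $L^2(0,T;X)$ to $L^2_TX$. The theorem reads as
follows.

\begin{thm}\label{main}
Suppose that
\begin{equation}\label{gamma}
N=2,\quad \gamma\in[1,\infty),\qquad\text{or}\qquad N=3,\quad\gamma\in[1,3].
\end{equation}
Let $\varrho_0\in H^3$ and $u_0\in H^2$, with $\min\varrho_0>0$. Then
\eqref{NSK}--\eqref{data} has exactly one global strong solution such that,
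for every $T\in(0,\infty)$,
\begin{equation}\label{class}
\begin{cases}
C(T)^{-1}\le\varrho\le C(T)\quad\text{on }Q_T,\\
\varrho\in C_TH^3\cap L^2_TH^4,\qquad \varrho_t\in C_TH^1\cap L^2_TH^2,\\
u\in C_TH^2\cap L^2_TH^3,\qquad u_t\in C_TL^2\cap L^2_TH^1.
\end{cases}
\end{equation}
The constant $C(T)$ is determined by $T$, $A$, $\gamma$ and the initial data.
\end{thm}

\begin{rmk}
This contains \cite[Theorem~1.1]{HMZ}. The exponents $7/3\le\gamma\le3$ cost
nothing extra here. In view of \cite{LLZ,HZ}, our contribution is the proof
and not the range.
\end{rmk}

\begin{rmk}
In \cite{HMZ}, the upper bound for $\varrho$ comes from a weighted moment of
$v$ and a De Giorgi iteration. The lower bound requires moments of all orders,
two Moser iterations and an induction over short time intervals. Two later
papers shorten parts of this scheme, and they are the closest to ours.
\begin{itemize}
\item Gu, Huang and Lei \cite{GHL} first bound $\varrho$ from above by way of a
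weighted moment of $v$. They then bound $v$ by applying the maximum principle
to a combination of the velocity and density equations. For $\gamma=1$ they use
a separate coupled argument involving $v$ and $\log\varrho$.
\item Huang and Zhou \cite{HZ} show that weighted moments of
$1+|v|^2/2+\varrho^{\gamma-1}/(\gamma-1)$ grow at a time-integrable rate, to
which the pressure contributes $\norm{\varrho}_{L^\infty}^{\gamma-1}$. Heat
kernel estimates turn this into an upper bound for $\varrho$, with other
moments used when $\gamma=1$. Their lower bound uses moments of all orders and
a comparison argument repeated over short intervals. A further step bounds $m$.
\end{itemize}
Thus the use of a maximum principle is found in \cite{GHL}, and the rate
$\norm{\varrho}_{L^\infty}^{\gamma-1}$ in \cite{HZ}. Our point is that the
Bernoulli function obeys a \emph{pointwise} inequality with this rate, which
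can be used \emph{before} any uniform bound on the density is known. All the
higher moments then disappear, as do the separate proof of the upper bound and
the separate treatment of $\gamma=1$. Both papers prove results that we do not
address, and we make no comparison with the proof of the far-field vacuum
result \cite{HZ2}.
\end{rmk}

\begin{rmk}
The remaining ingredients are known, and we include their short proofs. The
entropy in Proposition~\ref{entropy} is of Bresch--Desjardins type
\cite{BDL,BDZ}, and \eqref{quartic} goes back to \cite{J10,VY}. That the
dissipation controls a time integral of $\norm{\varrho}_{L^\infty}$ is used in
\cite{LLZ,HZ}. Lemma~\ref{loglem} is a standard device in the one-dimensional
viscosity method \cite[Chapter~1]{Lu}, where the role of our Bernoulli function
is played by the Riemann invariants \cite{CCS,DiP}. The semilinear form
\eqref{heat} is also used for local existence and continuation in \cite{HZ}.
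\end{rmk}

The proof has three steps. In Section~2 we construct the local solution and
show that $\norm{P'(\varrho)}_{L^\infty}$ is integrable in time. This is the
only place where \eqref{gamma} is needed. In Section~3 we deduce pointwise
bounds for $v$, $\varrho$ and $\varrho^{-1}$. In Section~4 these give an $H^2$
bound for $(\varrho,m)$. Section~5 concludes the argument.

\section{Time integrability of the maximum density}

We use three textbook facts; see \cite[Chapters~13 and~15]{Tay} and
\cite[Section~2.8]{BCD}.
\begin{enumerate}
\item[(a)] The heat semigroup on $\T^N$ preserves order and constants. For
$t>0$, $s\ge0$ and $\delta\in\{0,\frac12\}$,
\[
\norm{e^{t\Delta}\divg f}_{L^\infty}\le Ct^{-\frac12}\norm{f}_{L^\infty},\qquad
\norm{e^{t\Delta}\divg f}_{H^{s+\delta}}\le Ct^{-\frac{1+\delta}{2}}\norm{f}_{H^s}.
\]
\item[(b)] If $w_0\in H^k$ and $f\in L^2_TH^k$, then $w_t-\Delta w=-\divg f$,
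$w(0)=w_0$, has a unique solution in $C_TL^2$. It is given by Duhamel's
formula, belongs to $C_TH^k\cap L^2_TH^{k+1}$, and satisfies
\[
\norm{w(t)}_{H^k}^2+\int_0^t\norm{\nabla w}_{H^k}^2ds
\le\norm{w_0}_{H^k}^2+\int_0^t\norm{f}_{H^k}^2ds .
\]
\item[(c)] Let $s\ge2$, and let $F$ be smooth near a compact set $K$. On every
bounded set of $K$-valued functions in $H^s$, the map $U\mapsto F(U)$ is
bounded and Lipschitz into $H^s$.
\end{enumerate}
With $U=(\varrho,m)$, system \eqref{heat} reads $U_t-\Delta U=-\divg F(U)$,
where $F$ is smooth on $(0,\infty)\times\mathbb{R}^N$. The initial value
$U_0=(\varrho_0,\varrho_0u_0+\nabla\varrho_0)$ lies in $H^2$.

\begin{lema}\label{local}
Let $\gamma\ge1$, and let the data be as in Theorem~\ref{main}. There are
$T^*\in(0,\infty]$ and a solution of \eqref{NSK}--\eqref{data} on $[0,T^*)$
which, for each $T<T^*$, belongs to the class \eqref{class} and is unique in
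it. This solution is smooth for $t>0$ and satisfies \eqref{heat}. If
$T^*<\infty$, then
\begin{equation}\label{blow}
\sup_{0\le t<T^*}\big(\norm{U(t)}_{H^2}+\norm{\varrho^{-1}(t)}_{L^\infty}\big)=\infty .
\end{equation}
\end{lema}

\begin{proof}
\textbf{Step 1. Equivalence of the systems.} Let $0<\varrho\in C_TH^3$,
$u\in C_TH^2$ and $j=\varrho u=m-\nabla\varrho$. The first equations of
\eqref{NSK} and \eqref{heat} both say that $\varrho_t=-\divg j$. By
\eqref{coef},
$\mathbb{K}=\Delta\varrho\,\mathbb{I}-\nabla\varrho\otimes\nabla\varrho/\varrho$.
Since $2\varrho\mathbb{D}u=2\mathbb{D}j-u\otimes\nabla\varrho-\nabla\varrho\otimes u$,
\[
\varrho u\otimes u-2\varrho\mathbb{D}u-\mathbb{K}
=\frac{m\otimes m}{\varrho}-\big(2\mathbb{D}j+\Delta\varrho\,\mathbb{I}\big).
\]
The last bracket has divergence
$\Delta m+\nabla\divg j=\Delta m-\nabla\varrho_t$. Hence the second equations
agree as well.

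\textbf{Step 2. Solution of \eqref{heat}.} Suppose that
$\norm{U_0}_{H^2}+\norm{\varrho_0^{-1}}_{L^\infty}\le R$. We have
$e^{t\Delta}\varrho_0\ge1/R$ and $H^2\subset L^\infty$. Hence
$\varrho\ge1/(2R)$ on a closed ball of $C_\tau H^2$ centred at $e^{t\Delta}U_0$,
whose radius depends only on $R$. By (a) and (c), the integral in
\[
U(t)=e^{t\Delta}U_0-\int_0^te^{(t-s)\Delta}\divg F(U(s))\,ds
\]
has norm and Lipschitz constant at most $C(R)\sqrt\tau$ on this ball. The
contraction principle gives a solution up to a time $\tau(R)>0$. The same
Lipschitz estimate, on successive short intervals, gives uniqueness among
solutions in $C_TH^2$ with positive density. We obtain a maximal solution on
$[0,T^*)$, and \eqref{blow} holds if $T^*<\infty$.

If $U\in C((0,T^*);H^s)$ with $s\ge2$, then so does $F(U)$. Duhamel's formula
from any positive time and (a) with $\delta=\frac12$ give
$U\in C((0,T^*);H^{s+1/2})$. Thus, for $t>0$, $U$ is smooth in $x$ and, by the
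equation, in $t$.

\textbf{Step 3. The class \eqref{class}.} Let $T<T^*$. Since $F(U)\in C_TH^2$,
(b) gives $m\in L^2_TH^3$. Applying (b) with $k=3$ to the first equation of
\eqref{heat} gives $\varrho\in C_TH^3\cap L^2_TH^4$. The equations now show that
$\varrho_t\in C_TH^1\cap L^2_TH^2$ and $m_t\in C_TL^2\cap L^2_TH^1$. The
assertions on $u$ follow from
\[
u=\varrho^{-1}(m-\nabla\varrho),\qquad
u_t=\varrho^{-1}(m_t-\nabla\varrho_t-\varrho_tu),
\]
because $\varrho^{-1}\in C_TH^3$, $H^3\cdot H^k\subset H^k$ for $0\le k\le3$, and
$H^1\cdot H^2\subset H^1$. Step~1 transfers existence and uniqueness to
\eqref{NSK}.
\end{proof}

From now on $0<T<T^*$. Constants $C$ depend only on $N$, $A$, $\gamma$, the
initial data and an upper bound for $T$. In particular, they stay bounded as
$T\uparrow T^*$ if $T^*$ is finite.

We write $\sigma=\log\varrho$ and $P'=P'(\varrho)$. The enthalpy and the
potential energy are
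\[
h(\varrho)=\int_1^\varrho\frac{P'(s)}{s}\,ds,\qquad
\Pi(\varrho)=\int_1^\varrho h(s)\,ds\ge0 .
\]
Explicitly, $h=A\gamma(\varrho^{\gamma-1}-1)/(\gamma-1)$, read as
$A\log\varrho$ when $\gamma=1$. For every $\gamma\ge1$,
\begin{equation}\label{hfacts}
P'=A\gamma+(\gamma-1)h,\qquad h\ge A\gamma\sigma,\qquad
\varrho^\gamma\le C(1+\Pi).
\end{equation}

Our computations are organized around the operator
\[
\cL f=f_t+(v-2\nabla\sigma)\cdot\nabla f-\Delta f,
\]
which obeys the chain rule $\cL\phi(f)=\phi'(f)\cL f-\phi''(f)|\nabla f|^2$.
The first equation of \eqref{heat} gives
\begin{equation}\label{conj}
\varrho\cL f=(\partial_t-\Delta)(\varrho f)+\divg(\varrho fv),
\qquad\text{and so}\qquad
\frac{d}{dt}\int\varrho f\,dx=\int\varrho\cL f\,dx .
\end{equation}
Divided by $\varrho$, the same equation reads
\begin{equation}\label{sigma}
\sigma_t-\Delta\sigma=|\nabla\sigma|^2-v\cdot\nabla\sigma-\divg v .
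\end{equation}
By \eqref{sigma}, and by \eqref{conj} with $f=v_i$, system \eqref{heat} takes
the form
\begin{equation}\label{Lsys}
\cL\sigma=-\divg v-|\nabla\sigma|^2,\qquad \cL v=-P'\nabla\sigma .
\end{equation}
In particular,
\begin{equation}\label{Lkin}
\cL\frac{|v|^2}{2}=-|\nabla v|^2-P'v\cdot\nabla\sigma .
\end{equation}

\begin{prop}\label{entropy}
For every $\gamma\ge1$,
\begin{equation}\label{ent}
\sup_{0\le t\le T}\int\varrho^\gamma dx
+\int_{Q_T}\varrho|\nabla^2\sigma|^2dxdt\le C .
\end{equation}
\end{prop}

\begin{proof}
Differentiating the first equation of \eqref{Lsys}, we find
\[
\cL\partial_i\sigma
=\partial_i\cL\sigma-\partial_i(v-2\nabla\sigma)\cdot\nabla\sigma
=-\divg\partial_iv-\partial_iv\cdot\nabla\sigma
=-\varrho^{-1}\divg(\varrho\,\partial_iv).
\]
Together with \eqref{conj}, this gives the first identity below. The second
follows from \eqref{Lkin}, and the third from testing the first equation of
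\eqref{heat} with $h(\varrho)$:
\begin{align*}
\frac{d}{dt}\int\frac12\varrho|\nabla\sigma|^2dx
&=-\int\varrho|\nabla^2\sigma|^2dx+\int\varrho\,\nabla^2\sigma:\nabla v\,dx,\\
\frac{d}{dt}\int\frac12\varrho|v|^2dx
&=-\int\varrho|\nabla v|^2dx-\int\varrho P'v\cdot\nabla\sigma\,dx,\\
\frac{d}{dt}\int\Pi(\varrho)\,dx
&=-\int\varrho P'|\nabla\sigma|^2dx+\int\varrho P'v\cdot\nabla\sigma\,dx .
\end{align*}
We add them and use
$\nabla^2\sigma:\nabla v\le\frac14|\nabla^2\sigma|^2+|\nabla v|^2$ to get
\[
\frac{d}{dt}\int\Big(\frac12\varrho|\nabla\sigma|^2+\frac12\varrho|v|^2
+\Pi(\varrho)\Big)dx+\frac34\int\varrho|\nabla^2\sigma|^2dx\le0 .
\]
The first integral is continuous at $t=0$. Integration in time and
\eqref{hfacts} give \eqref{ent}.
\end{proof}

\begin{prop}\label{rate}
If \eqref{gamma} holds, then $b(t):=1+\norm{P'(\varrho(t))}_{L^\infty}$ satisfies
\begin{equation}\label{bint}
\int_0^Tb(t)\,dt\le C .
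\end{equation}
\end{prop}

\begin{proof}
Since $\varrho\nabla\sigma=\nabla\varrho$, an integration by parts gives
\[
\int\varrho|\nabla\sigma|^4dx
=-\int\varrho\divg\big(|\nabla\sigma|^2\nabla\sigma\big)dx
\le(2+\sqrt N)\int\varrho|\nabla\sigma|^2|\nabla^2\sigma|\,dx .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{quartic}
4^4\int|\nabla\varrho^{1/4}|^4dx=\int\varrho|\nabla\sigma|^4dx
\le16\int\varrho|\nabla^2\sigma|^2dx .
\end{equation}
As $N<4$, we have the Gagliardo--Nirenberg inequality \cite{Nir}
\[
\norm{f}_{L^\infty}^{r}\le C\norm{f}_{W^{1,4}}\norm{f}_{L^{4\gamma}}^{r-1},
\qquad r=1+\frac{4-N}{N}\gamma .
\]
Take $f=\varrho^{1/4}$. By \eqref{ent},
$\norm{f}_{L^4}\le\norm{f}_{L^{4\gamma}}\le C$. Raising the inequality to the
fourth power and using \eqref{quartic} and \eqref{ent}, we obtain
\[
\int_0^T\norm{\varrho}_{L^\infty}^r\,dt
\le C\int_0^T\Big(1+\int\varrho|\nabla^2\sigma|^2dx\Big)dt\le C .
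\]
Here $r=1+\gamma$ if $N=2$, and $r=1+\gamma/3$ if $N=3$. In both cases
\eqref{gamma} gives $0\le\gamma-1\le r$, and \eqref{bint} follows.
\end{proof}

\section{Upper and positive lower bounds for the density}

Define
\[
B=\frac12|v|^2+h(\varrho),\qquad
Y(t)=\max_{Q_t}\big(|v|^2+P'(\varrho)\big).
\]
The function $Y$ is continuous and nondecreasing on $[0,T]$. We estimate $B$
and $-\sigma$ from above in terms of $Y$, and then $Y$ in terms of $B$ and
$-\sigma$. The first lemma is the heart of the proof.

\begin{lema}\label{bernoulli}
For $(x,t)\in Q_T$,
\begin{equation}\label{Bbound}
B(x,t)\le C+\int_0^tb(s)Y(s)\,ds .
\end{equation}
\end{lema}

\begin{proof}
As a function of $\sigma$, the enthalpy has first derivative $P'$ and second
derivative $(\gamma-1)P'$. The chain rule and \eqref{Lsys} give
\[
\cL h=-P'\divg v-\gamma P'|\nabla\sigma|^2 .
\]
We add \eqref{Lkin} and complete two squares:
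\begin{align*}
\cL B&=-\big(|\nabla v|^2+P'\divg v\big)
-P'\big(\gamma|\nabla\sigma|^2+v\cdot\nabla\sigma\big)\\
&=-\Big|\nabla v+\frac{P'}{2}\mathbb{I}\Big|^2
-\gamma P'\Big|\nabla\sigma+\frac{v}{2\gamma}\Big|^2
+P'\Big(\frac N4P'+\frac{|v|^2}{4\gamma}\Big)\\
&\le P'\big(P'+|v|^2\big)\le b(t)Y(t).
\end{align*}
For $\varepsilon>0$, the function $Z=B-\int_0^tbY\,ds-\varepsilon t$ is
continuous on $Q_T$ and satisfies $\cL Z<0$ for $t>0$. At a maximum point with
$t>0$ we would have $Z_t\ge0$, $\nabla Z=0$ and $\Delta Z\le0$, hence
$\cL Z\ge0$. Therefore $Z\le\max B(\cdot,0)$, and we let $\varepsilon\to0$.
\end{proof}

\begin{lema}\label{loglem}
For $(x,t)\in Q_T$,
\begin{equation}\label{sbound}
-\sigma(x,t)\le C+C\sqrt{Y(t)}+\int_0^tY(s)\,ds .
\end{equation}
\end{lema}

\begin{proof}
In \eqref{sigma} we have $|\nabla\sigma|^2-v\cdot\nabla\sigma\ge-|v|^2/4$.
Duhamel's formula and (a) then give
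\begin{align*}
-\sigma(t)&\le-e^{t\Delta}\log\varrho_0
+\int_0^te^{(t-s)\Delta}\Big(\divg v+\frac{|v|^2}{4}\Big)(s)\,ds\\
&\le-\log\min\varrho_0+C\sqrt{Y(t)}\int_0^t\frac{ds}{\sqrt{t-s}}
+\frac14\int_0^tY(s)\,ds. \qedhere
\end{align*}
\end{proof}

\begin{prop}\label{bounds}
If \eqref{gamma} holds, then
\begin{equation}\label{pointwise}
|v|\le C\quad\text{and}\quad C^{-1}\le\varrho\le C\qquad\text{on }Q_T .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{hfacts} and $h\le B$,
\[
|v|^2=2B-2h\le2B+2A\gamma(-\sigma),\qquad P'\le A\gamma+(\gamma-1)B .
\]
We insert \eqref{Bbound} and \eqref{sbound}. Their right-hand sides are
nondecreasing in $t$, and $b\ge1$, so
\[
Y(t)\le C+C\sqrt{Y(t)}+C\int_0^tb(s)Y(s)\,ds .
\]
Young's inequality absorbs the square root. Gr\"onwall's inequality and
\eqref{bint} then give
\[
Y(T)\le C\exp\Big(C\int_0^Tb\,dt\Big)\le C .
\]
This bounds $v$. Returning to \eqref{sbound} and \eqref{Bbound}, we find
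$-\sigma\le C$ and $A\gamma\sigma\le h\le B\le C$, which are the two bounds
for $\varrho$.
\end{proof}

\section{High-order estimates}

Since \eqref{heat} is semilinear, one estimate suffices.

\begin{prop}\label{high}
If \eqref{gamma} holds, then $\sup_{0\le t\le T}\norm{U(t)}_{H^2}\le C$.
\end{prop}

\begin{proof}
By \eqref{pointwise}, $U=(\varrho,\varrho v)$ takes its values in a fixed
compact subset of $(0,\infty)\times\mathbb{R}^N$. Hence
\[
|F(U)|\le C,\qquad|\nabla (F(U))|\le C|\nabla U|,\qquad
|\nabla^2(F(U))|\le C\big(|\nabla^2U|+|\nabla U|^2\big).
\]
An integration by parts gives
$\norm{\nabla U}_{L^4}^2\le C\norm{U}_{L^\infty}\norm{\nabla^2U}_{L^2}$.
Therefore $\norm{F(U)}_{H^2}\le C(1+\norm{U}_{H^2})$, and (b) yields
\[
\norm{U(t)}_{H^2}^2\le\norm{U_0}_{H^2}^2
+C\int_0^t\big(1+\norm{U(s)}_{H^2}^2\big)ds .
\]
The claim follows from Gr\"onwall's inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}

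Take the solution of Lemma~\ref{local}. If $T^*$ were finite,
Propositions~\ref{bounds} and~\ref{high} would bound
$\norm{U(t)}_{H^2}+\norm{\varrho^{-1}(t)}_{L^\infty}$ uniformly on $[0,T^*)$,
contradicting \eqref{blow}. Hence $T^*=\infty$. Lemma~\ref{local} gives
uniqueness and the regularity in \eqref{class} for every finite $T$, and
Proposition~\ref{bounds} gives the constant $C(T)$. \qed

\begin{rmk}
Sections~3 and~4 use \eqref{gamma} only through \eqref{bint}. For $N=3$ and
$\gamma>3$, the same proof therefore shows that $T^*$ can be finite only if
$\int_0^{T^*}\norm{\varrho}_{L^\infty}^{\gamma-1}dt=\infty$.
\end{rmk}

\end{document}
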